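\documentclass[10pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P_\gamma}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title[Sectorial extensions with optimal loss of type]{Sectorial extensions with optimal loss of type in ultraholomorphic classes defined by weight functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine between which Banach steps of ultraholomorphic classes the Borel map has a right inverse, for sectors of any opening and without growth conditions on the log-convex weight. The criterion is that certain explicit block averages be bounded, and it gives the least norm of an extension operator up to constants depending only on the opening. For a weight function $\omega$ we deduce that the optimal loss of type is linear, the factor being the upper limit of the quotient of a Poisson integral of $\omega$ by $\omega$. This sharpens the extension theorem of Jim\'enez-Garrido, Sanz and Schindl and answers a question of theirs. For Gevrey weights the optimal loss is attained.
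\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find the exact loss of type that occurs when a sequence is interpolated by the derivatives, at the vertex of a sector, of an ultraholomorphic function. We first recall what is known about this problem.

For ultradifferentiable functions of a real variable, the surjectivity of the Borel map was characterized by H.-J. Petzsche \cite{Pe}. Mixed versions, with different weights for sequences and functions, are due to J. Bonet, R. Meise and B. A. Taylor \cite{BMT} and to J. Schmets and M. Valdivia \cite{SV}. The use of the Poisson integral of the weight goes back to L. Carleson \cite{Ca}; see also \cite{NRS2}. Fewer results keep track of the type. B. S. Mityagin \cite{Mi} found the critical loss factor $\cos(\pi/2s)^{-s}$ for the Gevrey class of order $s$, and the case $s=2$ was recently revisited by L. Davron and P. Lissy \cite{DL}. Classes of mean type were studied by D. A. Abanina \cite{Ab}.

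In sectors, precise types of Gevrey expansions were considered by A. Fruchard and C. Zhang \cite{FZ}. V. Thilliez \cite{Th} constructed extension operators for strongly regular sequences, with a loss factor that is not specified. J. Jim\'enez-Garrido, J. Sanz and G. Schindl \cite[Theorem 7.7]{JSS} treated weight functions $\omega$. They proved that if $0<\gamma<\gamma(\omega)-1$, then for every $x>0$ there are $y>0$ and an extension operator
\begin{equation}\label{ext}
\Lambda_{\omega,x}\longrightarrow\A_{\omega,y}(S_\gamma),
\end{equation}
and they left open whether $y$ can be taken proportional to $x$ \cite[Remark 7.8]{JSS}. Later work covers Beurling classes \cite{JSS2,De}, mixed settings \cite{JSS4,NRS}, necessary conditions on the opening \cite{JSS3}, and sequences without moderate growth \cite{JSS5,JMSS}. To our knowledge, the pairs of Banach spaces which admit an extension operator have not been determined.

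Our main result, Theorem \ref{main}, determines them. To a log-convex sequence $M$ and an opening $\gamma\pi$ we attach an explicit sequence $K$ and a partition of the positive integers into finite blocks. All sequences dominated by a given $L$ can be interpolated in $\A_{M,1}(S_\gamma)$ if and only if the averages of $L_p/K_p$ over the blocks are bounded. No geometric, polynomial or logarithmic factor is lost in either direction. For weight functions it follows (Theorem \ref{omega}) that the infimum of the admissible $y$ in \eqref{ext} is $c_\gamma(\omega)x$, where
\begin{equation}\label{cgamma}
c_\gamma(\omega):=\limsup_{t\to\infty}\frac{\PP\omega(t)}{\omega(t)},\qquad
\PP\omega(t):=\frac2\pi\int_0^\infty\frac{\omega(t\sigma^{\gamma+1})}{1+\sigma^2}\,d\sigma .
\end{equation}
This constant is finite precisely for $\gamma<\gamma(\omega)-1$. It is then at least $1/\cos\frac{\pi(\gamma+1)}{2\gamma(\omega)}$, with equality for regularly varying weights. We also show that the factor $8$ in \cite[Theorem 7.4]{JSS} can be replaced by any number greater than $1$, and we compute the best constant in Thilliez's theorem for Gevrey sequences.

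As in \cite{Th,JSS}, we start from an outer function, and as in \cite{Pe} we lift the unit vectors one at a time. However, we work on the Laplace side, in the closed sector of opening $(\gamma+1)\pi$. Estimates of absolute values are too crude there, and the oscillation of the outer function on the boundary has to be used. The key point is Lemma \ref{curv}: for every piecewise affine weight, the logarithm of the curvature of the boundary phase is under control in the mean. This allows us to realize with holomorphic multipliers the familiar device of damping an oscillatory integral where its phase degenerates.

Section 2 fixes the notation, and Section 3 studies harmonic extensions of weights. The interpolating functions are constructed in Section 4, and Section 5 shows that they are optimal. Section 6 contains the main theorems and some examples.

\section{Basic definitions}

We fix $\gamma>0$ and put
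$$\alpha:=\gamma+1,\qquad \ell:=\pi\alpha/2,\qquad \Sigma:=\{w=u+iv:|v|<\ell\}.$$
We write $\N=\{0,1,\dots\}$. The constants implied by $\lesssim$ and $\asymp$, and the small constants $c>0$, depend only on $\gamma$. In Sections 3--5 the same holds for $O(\cdot)$. Convolutions are taken in the real direction, and $g_\delta(u):=g(u/\delta)/\delta$. We fix an even smooth function $g\ge0$ with support in $[-1,1]$ and integral $1$.

\subsection{Weight sequences and weight functions}
In this paper a \emph{weight sequence} is a positive sequence $M=(M_p)_{p\in\N}$ with $M_0=1$ whose quotients $\mu_p=M_p/M_{p-1}$ are nondecreasing and tend to infinity. Its associated function is $\omega_M(t)=\sup_p\log(t^p/M_p)$.

A \emph{weight function} is a continuous nondecreasing $\omega:[0,\infty)\to[0,\infty)$ which vanishes on $[0,1]$ and satisfies $\log t=o(\omega(t))$ as $t\to\infty$. These are the normalized weights with $(\omega_3)$ of \cite{JSS}. Condition $(\omega_4)$ means that $\omega(e^u)$ is convex. For $x>0$ we have the weight sequence
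$$W^x_p:=\sup_{t\ge1}t^pe^{-\omega(t)/x}=\exp\big(\tfrac1x\varphi_\omega^*(xp)\big).$$
The index $\gamma(\omega)\in[0,\infty]$ is the supremum of those $\beta>0$ for which $\limsup_{t\to\infty}\omega(A^\beta t)/\omega(t)<A$ for some $A>1$. By iteration, for $0<\beta<\gamma(\omega)$ there is $C$ with
\begin{equation}\label{potter}
\omega(\lambda t)\le C\lambda^{1/\beta}(\omega(t)+1),\qquad \lambda\ge1,\ t\ge0.
\end{equation}

\subsection{Classes of ultraholomorphic functions}
Let $S_\gamma$ be the sector $|\arg z|<\gamma\pi/2$ of the Riemann surface of the logarithm. For $h>0$ and a positive sequence $L$, the Banach spaces $\A_{M,h}(S_\gamma)$ of holomorphic functions and $\Lambda_{L,h}$ of sequences are defined by the norms
$$\|f\|_{M,h}=\sup_{p\in\N,\,z\in S_\gamma}\frac{|f^{(p)}(z)|}{h^pM_p},\qquad |\lambda|_{L,h}=\sup_{p\in\N}\frac{|\lambda_p|}{h^pL_p}.$$
We put $\A_{\omega,x}:=\A_{W^x,1}$ and $\Lambda_{\omega,x}:=\Lambda_{W^x,1}$. All derivatives of $f\in\A_{M,h}(S_\gamma)$ extend continuously to the boundary rays and to the vertex. The Borel map is $\B f=(f^{(p)}(0))_p$, and an \emph{extension operator} is a continuous linear map $E$ with $\B E\lambda=\lambda$. A dilation of $z$ reduces the pair $(\Lambda_{L,h},\A_{M,h'})$ to $(\Lambda_{L,h/h'},\A_{M,1})$.

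\subsection{The sequence $K$ and the blocks $B_n$}\label{defK}
Let
$$P(w):=\frac1{\pi\alpha\cosh(w/\alpha)}.$$
Then $\PP\omega(e^u)=\int_\R P(y)\omega(e^{u+y})\,dy$, and
\begin{equation}\label{sec}
\int_\R P(y)e^{\rho y}dy=\frac1{\cos(\ell\rho)}\quad\text{for }0\le\rho<1/\alpha,
\end{equation}
while the integral diverges for $\rho\ge1/\alpha$. Given a weight sequence $M$, put $s_j=\log\mu_j$ for $j\ge1$, $s_0=-\infty$, $I_N=[s_N,s_{N+1}]\cap\R$ and
$$\varphi(u):=\omega_M(e^u)=\sum_{j\ge1}(u-s_j)^+ .$$
We have $\varphi(u)=Nu-\log M_N$ on $I_N$. Since the slopes of $\varphi$ are integers,
\begin{equation}\label{decay}
e^{Nu-\varphi(u)}\le M_Ne^{-\dist(u,I_N)}.
\end{equation}
The function $k:=P*\varphi$, that is, $k(u)=\PP\omega_M(e^u)$, is finite if and only if
\begin{equation}\label{nq}
\sum_{j\ge1}\mu_j^{-1/\alpha}<\infty .
\end{equation}
In this case $k'(u)=\frac2\pi\sum_j\arctan e^{(u-s_j)/\alpha}$ increases from $0$ to $\infty$. For $p\ge1$ and $n\in\Z$ we define $u_p$ by $k'(u_p)=p$, and we put
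$$K_p:=\sup_{t>0}t^pe^{-\PP\omega_M(t)}=e^{pu_p-k(u_p)},\qquad B_n:=\{p\ge1:n\le u_p<n+1\}.$$
Finally, $X_{M,\gamma}$ is the space of complex sequences $\lambda$ with
$$\|\lambda\|_X:=|\lambda_0|+\sup_{n:\,B_n\ne\emptyset}\ \frac1{\#B_n}\sum_{p\in B_n}\frac{|\lambda_p|}{K_p}<\infty .$$

\section{Harmonic extensions of weights}

In this section $\varphi$ is any \emph{polygonal weight}. By this we mean $\varphi(u)=\int(u-s)^+d\nu(s)$, where $\nu\ne0$ is a positive measure with $\int e^{-s/\alpha}d\nu(s)<\infty$, carried by a finite set or by a sequence tending to $+\infty$. Its atoms are called \emph{nodes}, and $\varphi'$ denotes the right derivative. Let $\Phi:=P*\varphi$ on $\Sigma$ and $k:=\Phi|_\R$. Then
$$\Phi'(w)=\frac2\pi\int\arctan e^{(w-s)/\alpha}\,d\nu(s),\qquad \Phi''=P*\nu .$$
So $\Phi'$ continues analytically across $\partial\Sigma$, apart from logarithmic singularities above and below the nodes. Hence $\Phi$ is continuous on $\overline\Sigma$, $\Re\Phi(u\pm i\ell)=\varphi(u)$, and off the nodes
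$$\Phi'(u+i\ell)=\varphi'(u)+iq(u),\qquad q(u):=\frac1\pi\int\log\coth\frac{|u-s|}{2\alpha}\,d\nu(s).$$
We also record that
\begin{equation}\label{ReP}
\Re P(u+iv)=\frac1{\pi\alpha}\,\frac{\cosh(u/\alpha)\cos(v/\alpha)}{\sinh^2(u/\alpha)+\cos^2(v/\alpha)}\ge\cos(v/\alpha)P(u).
\end{equation}

\subsection{Basic estimates}

\begin{lemma}\label{basic}
For all $u,u'\in\R$ the following hold.
\begin{itemize}
\item[(i)] $k''(u)\asymp\int e^{-|u-s|/\alpha}d\nu(s)$ and $k''(u)\le e^{|u-u'|/\alpha}k''(u')$. If $|v|\le\ell/2$, then $|\Phi''(u+iv)|+|\Phi'''(u+iv)|\lesssim k''(u)$.
\item[(ii)] $|k(u)-\varphi(u)|+|k'(u)-\varphi'(u)|+\nu([u-1,u+1])+\int_{u-1}^{u+1}q\lesssim k''(u)$.
\item[(iii)] $\varphi(u)+\cos(v/\alpha)k''(u)\le\Re\Phi(u+iv)\le k(u)-cv^2k''(u)$ for $|v|\le\ell$.
\item[(iv)] $\int_{u-1}^{u+1}|\Phi''(y+iv)|^{1/2}dy\lesssim k''(u)^{1/2}$ for $\ell/2\le v\le\ell$.
\end{itemize}
\end{lemma}

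\begin{proof}
It suffices to check (i) and (ii) when $\nu$ is a Dirac mass. Then they follow from the explicit formulas; note that $|P'|\le P/\alpha$ on $\R$.

By \eqref{ReP}, the even function $v\mapsto\Re\Phi(u+iv)-\alpha^2\cos(v/\alpha)k''(u)$ is concave. So it lies between its values at $\ell$ and at $0$, which gives (iii).

For (iv) we use Kolmogorov's argument. As $\Re\Phi''>0$, the function $\Re\sqrt{\Phi''}\ge|\Phi''|^{1/2}/\sqrt2$ is positive and harmonic. For $v<\ell$, its value at $u$ dominates its Poisson integral over the boundary of the strip of half-width $v$. The Poisson kernel is $\gtrsim1$ on $[u-1,u+1]+iv$, which proves the claim. Fatou's lemma gives the case $v=\ell$.
\end{proof}

The second inequality in (i) will often be used without mention.

\subsection{Curvature of the boundary phase}
Put $D:=q'-q$ off the nodes. As a function of $\xi=e^u$, the phase $\Im\Phi(u+i\ell)$ has second derivative $D(u)/\xi^2$. The function $D$ vanishes between any two nodes, but it cannot be small on a large set.

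\begin{lemma}\label{curv}
The function $e^{-u}D(u)=(e^{-u}q(u))'$ is increasing on every interval free of nodes. Moreover, for all $m\in\R$,
$$\int_m^{m+1}\Big|\log\frac{|D(u)|}{k''(m)}\Big|\,du\lesssim1 .$$
\end{lemma}

\begin{proof}
\emph{Step 1: a function with positive real part.} Fix $u$, not a node. For $|\zeta|<1$, $\Im\zeta<0$, put
$$\mathcal F_u(\zeta):=\frac{e^{-\zeta}\big(\Phi'(u+i\ell+\zeta)-\varphi'(u)\big)-iq(u)}{\zeta}.$$
It is analytic at $0$, and $\mathcal F_u(0)=iD(u)$. From $\Phi'=P*\varphi'$ and $P*1=1$ we get
\begin{equation}\label{rep}
e^{-\zeta}\big(\Phi'(u+i\ell+\zeta)-\varphi'(u)\big)=\frac i{\pi\alpha}\int_\R\psi_\sigma(\zeta)\,|\varphi'(u+\sigma)-\varphi'(u)|\,d\sigma,
\end{equation}
where $\psi_\sigma(\zeta):=\operatorname{sgn}(\sigma)e^{-\zeta}/\sinh((\sigma-\zeta)/\alpha)$. For $|\zeta|<|\sigma|$ and $\pm=\operatorname{sgn}\sigma$ we have
$$\psi_\sigma(\zeta)=2\sum_{j\ge1\text{ odd}}e^{-j|\sigma|/\alpha}e^{(\pm j/\alpha-1)\zeta},\qquad\text{so}\qquad \psi_\sigma''(0)\ge2(1-1/\alpha)^2e^{-|\sigma|/\alpha}.$$
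For small real $\zeta$ the left side of \eqref{rep} is $ie^{-\zeta}q(u+\zeta)$, and the first assertion follows.

Let $Z_\sigma(\zeta)=(\psi_\sigma(\zeta)-\psi_\sigma(0))/\zeta$. We claim that for some $r=r(\gamma)\in(0,1)$,
\begin{equation}\label{pick}
\Im Z_\sigma(\zeta)/\Im\zeta\gtrsim e^{-|\sigma|/\alpha}\qquad(|\zeta|<r,\ \Im\zeta\ne0,\ \sigma\ne0).
\end{equation}
If $|\sigma|\le1$, then $\psi_\sigma(\zeta)-\operatorname{sgn}(\sigma)\alpha e^{-\sigma}/(\sigma-\zeta)$ is holomorphic and $O(1)$ in $|\zeta|<2$, and real for real $\zeta$. Thus for $|\zeta|<1$,
$$\frac{\Im Z_\sigma(\zeta)}{\Im\zeta}=\frac{\alpha e^{-\sigma}}{|\sigma|\,|\sigma-\zeta|^2}+O(1),$$
which is at least $1$ if $|\sigma|\le\sigma_0$, for a suitable $\sigma_0(\gamma)>0$. If $|\sigma|\ge\sigma_0$, then $|\psi_\sigma|\lesssim e^{-|\sigma|/\alpha}$ on $|\zeta|\le\sigma_0/2$. So $Z_\sigma'(\zeta)=\psi_\sigma''(0)/2+O(re^{-|\sigma|/\alpha})$ for $|\zeta|<r\le\sigma_0/4$. Since $\alpha>1$, a small $r$ gives \eqref{pick}.

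Now $\int e^{-|\sigma|/\alpha}|\varphi'(u+\sigma)-\varphi'(u)|\,d\sigma\asymp k''(u)$. Hence \eqref{rep} and \eqref{pick} yield
\begin{equation}\label{pos}
\Re\mathcal F_u(\zeta)\gtrsim|\Im\zeta|\,k''(u)\qquad(|\zeta|<r,\ \Im\zeta<0).
\end{equation}

\emph{Step 2: an approximate symmetry.} Let $\vartheta_u(y)\in[-\pi/2,\pi/2]$ be the boundary value of $\arg\mathcal F_u$, defined for almost all $y\in(-r,r)$. Put
$$a=\frac{\varphi'(u+y)-\varphi'(u)}y\ge0,\qquad b=\frac{e^{-y}q(u+y)-q(u)}y.$$
Then $\mathcal F_u(y)=e^{-y}a+ib$ and $\mathcal F_{u+y}(-y)=e^y(a+ib)$. Therefore, almost everywhere,
\begin{equation}\label{sym}
|\vartheta_u(y)-\vartheta_{u+y}(-y)|\le|y|.
\end{equation}

\emph{Step 3: averaging.} The imaginary part of $\log\mathcal F_u(\zeta)-\frac1\pi\int_{-r}^r\frac{\vartheta_u(y)}{\zeta-y}dy$ is bounded by $\pi$ on the half-disc and vanishes almost everywhere on its diameter. By reflection, this function has derivative $O(1)$ for $|\zeta|\le r/2$. Comparing the points $-i\varepsilon$ and $-ir/2$ and using \eqref{pos}, we obtain for $0<\varepsilon<r/2$
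\begin{equation}\label{conj}
\log\frac{|\mathcal F_u(-i\varepsilon)|}{k''(u)}\ge-\frac1\pi\int_{-r}^r\frac{y\,\vartheta_u(y)}{y^2+\varepsilon^2}\,dy-O(1).
\end{equation}
Let $\phi(u)=(1-\dist(u,[m,m+1]))^+$. The substitution $(u,y)\mapsto(u+y,-y)$ and \eqref{sym} give
$$\int\!\!\int_{-r}^r\phi(u)\frac{y\,\vartheta_u(y)}{y^2+\varepsilon^2}\,dy\,du=\frac12\int\!\!\int_{-r}^r\big(\phi(u)\vartheta_u(y)-\phi(u+y)\vartheta_{u+y}(-y)\big)\frac{y\,dy\,du}{y^2+\varepsilon^2}=O(1).$$
On the support of $\phi$ we have $|\mathcal F_u(-i\varepsilon)|\le C(1+1/\dist(u,\text{nodes}))$ with $C$ independent of $u$ and $\varepsilon$, by the mean value inequality. So we may multiply \eqref{conj} by $\phi$, integrate, and let $\varepsilon\to0$ by the reverse Fatou lemma. This gives $\int\phi\log(|D|/k''(m))\ge-O(1)$.

Finally, $|D(u)|\le|\Phi''(u+i\ell)|+q(u)$. Lemma \ref{basic}(ii) and (iv) then show that $\int\phi\log^+(|D|/k''(m))\lesssim1$, and the proof is complete.
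\end{proof}

\section{Existence of optimal interpolating functions}

In this section and the next, $M$ is a weight sequence with \eqref{nq} and $\varphi(u)=\omega_M(e^u)$. We put $d_n:=1+k''(n)$. Since $\#B_n$ differs from $k'(n+1)-k'(n)$ by at most $1$,
\begin{equation}\label{card}
\#B_n\asymp d_n\quad\text{whenever }B_n\ne\emptyset .
\end{equation}

\subsection{Construction of damping functions}
We first replace $\varphi$ by a polygon whose sides are adapted to its curvature. Let $x_0=s_1$. Choose $x_j>x_{j-1}$ so that the chord of $\varphi$ over $J_j:=(x_{j-1},x_j)$ exceeds $\varphi$ by exactly $1$ where the difference is largest. This is possible because $\varphi'\to\infty$, and $x_j\to\infty$ by continuity of $\varphi$. Let $\tilde\varphi$ consist of these chords and vanish on $J_0:=(-\infty,x_0)$. It is a polygonal weight with $\varphi\le\tilde\varphi\le\varphi+1$. We denote the objects attached to it by $\tilde\Phi,\tilde k,\tilde q,\tilde D$. Then
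\begin{equation}\label{tilde}
0\le\Re\tilde\Phi-\Re\Phi\le1,\qquad \tilde k''-k''=P''*(\tilde\varphi-\varphi)=O(1).
\end{equation}
For $N\in\N$ we have
\begin{equation}\label{eps}
\sum_j\varepsilon_{N,j}\lesssim1,\qquad\text{where }\varepsilon_{N,j}:=\sup_{u\in J_j}e^{Nu-\varphi(u)}/M_N .
\end{equation}
Indeed, the convex function $\varphi(u)-Nu$ has minimum $-\log M_N$, and it varies by at least $1$ on every bounded $J_j$ on which it is monotone.

Let $\mathcal N:=\{n\in\Z:\tilde k''(n)\ge1\}$. By \eqref{tilde}, $d_n\asymp\tilde k''(n)$ for $n\in\mathcal N$, and $d_n\lesssim1$ otherwise.

\begin{lemma}\label{damp}
There are functions $H_n$, $n\in\mathcal N$, holomorphic in $\Sigma$, continuous on $\overline\Sigma$ and real on $\R$, with the following properties.
\begin{itemize}
\item[(i)] $|H_n|\le1$, and $|H_n(u+iv)|\gtrsim1$ for $n\le u\le n+1$, $|v|\le\ell/2$.
\item[(ii)] If $A_n\in C^2(\R)$ satisfy $|A_n|+|A_n'|+|A_n''|\le e^{-(u-n)^2/2}$, then for all $N\in\N$ and $t>0$,
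$$\sum_{n\in\mathcal N}d_n^{1/2}\Big|\int_\R A_n(u)H_n(u+i\ell)\,e^{Nu-\tilde\Phi(u+i\ell)+ite^u}du\Big|\lesssim M_N .$$
\end{itemize}
\end{lemma}

\begin{proof}
Fix $n\in\mathcal N$ and put $\delta=\delta_0d_n^{-1/2}$, with $\delta_0\le1/4$ to be chosen. Define
$$V(y)=1+\delta^2\big(|\tilde D(y-\delta)|+|\tilde D(y+\delta)|\big),\qquad h(y)=V(y)^{-2}\min\{1,|\tilde D(y)|/\tilde k''(y)\}.$$
By Lemma \ref{curv}, $\int_m^{m+1}|\log h|\lesssim1+|m-n|$, uniformly in $\delta_0$. Hence the outer function $\mathcal H=\exp(P*\log h)$ satisfies $|\mathcal H|\le1$ and $|\mathcal H(y+i\ell)|=h(y)$ almost everywhere. Moreover, $\log\mathcal H$ and its derivative are $O(1)$ for $|u-n|\le2$, $|v|\le\ell/2$. So $H_n:=\mathcal H*g_\delta$ satisfies (i) if $\delta_0=\delta_0(\gamma)$ is small.

By Fubini's theorem, the modulus of the integral in (ii) is at most $\int h(y)|G(y)|\,dy$, where
$$G(y)=\int g_\delta(u-y)A_n(u)\,e^{Nu-\tilde\varphi(u)}\,e^{i(te^u-\Im\tilde\Phi(u+i\ell))}du .$$
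The points $y$ within $2\delta$ of some $x_j$ contribute at most
$$\int_{\dist(u,\{x_j\})\le3\delta}|A_n(u)|e^{Nu-\varphi(u)}du\lesssim\delta M_N\sum_j\varepsilon_{N,j}\sum_{x\in\partial J_j}e^{-|x-n|}.$$
After multiplication by $d_n^{1/2}$ and summation over $n$, this is $\lesssim M_N$ by \eqref{eps}.

Now let $y\in J_j$ with $\dist(y,\partial J_j)>2\delta$. In $G(y)$ substitute $e^u=e^y(1+\delta\tau)$, where $|\tau|\le2$. The phase has derivative $\delta(te^y-\tilde q(y))$ at $\tau=0$. Its second derivative is $-\delta^2\tilde D(u)/(1+\delta\tau)^2$, which is $O(V(y))$ by the monotonicity in Lemma \ref{curv}. On $J_j$ the function $Nu-\tilde\varphi(u)$ is affine, say with slope $b$. On the range of integration its exponential is at most $M_N\varepsilon_{N,j}e^{-|b|\delta}$, so this exponential and its first two $\tau$-derivatives are $O(M_N\varepsilon_{N,j})$. We move the nonlinear part of the phase into the amplitude and integrate by parts twice. Together with the trivial bound, this gives
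$$|G(y)|\lesssim\frac{M_N\,\varepsilon_{N,j}\,V(y)^2\,e^{-(y-n)^2/4}}{1+\delta^2(\tilde q(y)-te^y)^2}.$$
Multiply by $d_n^{1/2}h(y)$ and sum over $n$, using $e^{-|y-n|}\lesssim d_n/\tilde k''(y)\lesssim e^{|y-n|}$. In view of \eqref{eps}, it remains to prove
\begin{equation}\label{gap}
\int_{J_j}\frac{\tilde k''(y)^{1/2}\min\{1,|\tilde D(y)|/\tilde k''(y)\}}{1+(\tilde q(y)-te^y)^2/\tilde k''(y)}\,dy\lesssim1 .
\end{equation}
The function $Y(y)=e^{-y}\tilde q(y)-t$ is convex on $J_j$. On $J_j\cap[m,m+1]$ the integrand is $\lesssim\lambda|Y'|/(1+\lambda^2Y^2)$ with $\lambda=e^m\tilde k''(m)^{-1/2}$, and this has integral at most $2\pi$. So we may discard $O(1)$ unit intervals.

At distance at least $1$ from $\partial J_j$ we have $\tilde q\asymp\tilde k''$. The logarithmic derivative of $e^{-y}\tilde k''(y)$ is at most $1/\alpha-1<0$. Hence $|\tilde q(y)-te^y|\ge\tilde q(y)/2\gtrsim\tilde k''(y)$ outside $O(1)$ unit intervals, and there the integrand is $\lesssim(\tilde k'')^{1/2}/(1+\tilde k'')$. On $J_j$ we have $\tilde k''(y)\asymp\max\{a_1e^{-y/\alpha},a_2e^{y/\alpha}\}$ with constants $a_1,a_2\ge0$. So the last expression has integral $O(1)$, and \eqref{gap} follows.
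\end{proof}

\subsection{Interpolation of the unit vectors}

\begin{proposition}\label{lift}
There are holomorphic functions $f_p$ on $S_\gamma$, $p\ge1$, each of whose derivatives is bounded and continuous up to the boundary, such that $f_p^{(p)}(0)=K_p$ and $f_p^{(N)}(0)=0$ for $N\ne p$. Moreover,
\begin{equation}\label{sum}
\sum_{n:\,B_n\ne\emptyset}\#B_n\max_{p\in B_n}|f_p^{(N)}(z)|\lesssim M_N\qquad(N\in\N,\ |\arg z|=\gamma\pi/2).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a jump problem.} Let $p\in B_n$ and $G(w)=e^{-(w-n)^2-\tilde\Phi(w)}$. Orient the segment $[u_p-i\ell,u_p+i\ell]$ upwards. If $n\in\mathcal N$, let $C_1$ be its part with $|v|\le\ell/2$. Otherwise let $C_1=\emptyset$ and $H_n=1$. Let $C_2$ be the rest of the segment. Off the segment put $R=G\,(H_nQ_1+Q_2)$, where
$$Q_1(w)=\frac{K_p}{2\pi i}\int_{C_1}\frac{e^{-p\zeta}}{G(\zeta)H_n(\zeta)}\frac{d\zeta}{\zeta-w},\qquad Q_2(w)=\frac{K_p}{2\pi i}\int_{C_2}\frac{e^{-p\zeta}}{G(\zeta)}\frac{d\zeta}{\zeta-w}.$$
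By \eqref{tilde} and Lemma \ref{basic}(iii), $K_p|e^{-p\zeta}/G(\zeta)|\lesssim e^{-cd_n(\Im\zeta)^2}$ on the segment. With $U(u)=1+\log^+(1/|u-u_p|)$ it follows that
\begin{equation}\label{Q}
|Q_1|\lesssim U(u),\qquad|Q_2|\lesssim e^{-cd_n}U(u),\qquad|Q_1^{(j)}(u+i\ell)|\lesssim d_n^{-1/2}\quad(j=0,1,2).
\end{equation}
Using Lemma \ref{basic}(iii) once more,
\begin{equation}\label{R}
|R(u+iv)|\lesssim U(u)\exp\big(-(u-n)^2-\varphi(u)-\cos(v/\alpha)k''(u)\big).
\end{equation}
By Plemelj's formula, the left and right limits of $R$ on the segment differ by $K_pe^{-pw}$. Hence
$$F(w):=R(w)+K_pe^{-pw}\one_{u>u_p}$$
extends holomorphically to $\Sigma$. The points $u_p\pm i\ell/2$ are removable singularities, because $F$ is locally square integrable.

\emph{Step 2: Laplace inversion.} For $z=te^{i\theta}$ with $|\theta|\le\gamma\pi/2$, let $\Gamma_\theta$ consist of the line $v=-\theta+\pi/2$, oriented to the right, and the line $v=-\theta-\pi/2$, oriented to the left. Both lie in $\overline\Sigma$, and $ze^w=\pm ite^u$ on them. Define
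$$f_p(z):=\frac1{2\pi i}\int_{\Gamma_\theta}F(w)e^{ze^w}dw .$$
Near a point of $S_\gamma$ we may use two fixed lines slightly farther apart, on which $e^{ze^w}$ decays doubly exponentially as $u\to+\infty$. So $f_p$ is holomorphic and can be differentiated under the integral sign. For $N>p$, the integral of $e^{(N-p)w+ze^w}$ over this pair of lines vanishes, and we subtract $K_p$ times it. Moving the lines back (by Jordan's lemma if $N=p$) gives
\begin{equation}\label{der}
f_p^{(N)}(z)=\frac1{2\pi i}\int_{\Gamma_\theta}e^{Nw+ze^w}R(w)\,dw+\frac{K_p}{2\pi i}\int_{\Gamma_\theta}e^{(N-p)w+ze^w}(\one_{u>u_p}-\one_{N>p})\,dw .
\end{equation}
For $N=p$ the second term equals $\frac{K_p}\pi\int_{te^{u_p}}^\infty\frac{\sin y}y\,dy$. For every $N$ it is therefore
\begin{equation}\label{second}
\lesssim K_pe^{(N-p)u_p}=e^{Nu_p-k(u_p)}\lesssim M_Ne^{-cd_n-\dist(n,I_N)},
\end{equation}
by Lemma \ref{basic}(iii) and \eqref{decay}. With \eqref{R}, this shows that $f_p^{(N)}$ is bounded and that \eqref{der} extends continuously to the boundary rays.

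Let $t\to0$. If $N\ne p$, the limit of \eqref{der} is the integral of $\frac1{2\pi i}e^{Nw}(F-\one_{N>p}K_pe^{-pw})$ over $\Gamma_\theta$. This function is holomorphic and decays exponentially at both ends, so the limit is $0$. If $N=p$, the second term tends to $K_p/2$. So does the first, by Cauchy's theorem, since $e^{pw}R$ jumps by $K_p$ across a segment of length $\pi$.

\emph{Step 3: summation.} As $f_p(\bar z)=\overline{f_p(z)}$, we may assume $\theta=-\gamma\pi/2$. Then the two lines are $v=\ell$ and $v=\ell-\pi$.

Consider first the contribution of $GH_nQ_1$ on the line $v=\ell$. For each $n\in\mathcal N$ with $B_n\ne\emptyset$, choose the $p\in B_n$ for which it is largest in modulus. By \eqref{Q}, Lemma \ref{damp}(ii) applies to $A_n(u)=c\,d_n^{1/2}e^{-(u+i\ell-n)^2}Q_1(u+i\ell)$. By \eqref{card}, these terms contribute $O(M_N)$ to \eqref{sum}.

There remain the contribution of $GQ_2$ on $v=\ell$, that of $R$ on $v=\ell-\pi$, and the second term of \eqref{der}. On the lower line $\cos(v/\alpha)=\sin(\pi/\alpha)>0$, and $e^{-ck''(u)}\lesssim d_n^{-2}e^{2|u-n|}$. So by \eqref{decay}, \eqref{Q}, \eqref{R} and \eqref{second}, all three are $\lesssim M_Nd_n^{-2}e^{-\dist(n,I_N)}$. We must check that
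$$\sum_n\#B_n\,d_n^{-2}e^{-\dist(n,I_N)}\lesssim1 .$$
The indices $n$ for which $[n,n+1]$ is not contained in the interior of $I_N$ are controlled by geometric series. For the other indices and $p\in B_n$, Lemma \ref{basic}(ii) gives $|p-N|=|k'(u_p)-\varphi'(u_p)|\lesssim d_n$. Their contribution is thus $\lesssim\sum_p(1+|p-N|)^{-2}\lesssim1$.
\end{proof}

\section{Lower bounds for interpolating functions}

Let $\|f\|_{M,1}\le1$ and $a=\B f$. For $w\in\Sigma$ choose $|\theta|\le\gamma\pi/2$ with $|\theta+v|<\pi/2$, and put $F(w)=e^w\int_0^{\infty e^{i\theta}}f(z)e^{-ze^w}dz$. This does not depend on $\theta$ and is holomorphic in $\Sigma$. Integration by parts gives
\begin{equation}\label{RN}
R_N(w):=F(w)-\sum_{p<N}a_pe^{-pw}=e^{(1-N)w}\int_0^{\infty e^{i\theta}}f^{(N)}(z)e^{-ze^w}dz .
\end{equation}
In particular $e^{Nw}R_N$ is bounded on closed substrips. We shall test these remainders against a smoothed version of $e^\Phi$.

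\subsection{Construction of test functions}
Fix $x\in\R$ with $d:=k''(x)\ge16$, and put $\delta=d^{-1/2}$. Let $g_1\ge0$ be a fixed even smooth function with support in $[-4,4]$ and equal to $1$ on $[-3,3]$. Put $\chi=g-2g_1''$, which is even and has integral $1$. Define $\Psi:=\Phi*\chi_\delta$. It is smooth on $\overline\Sigma$, and
$$\Re\Psi(u\pm i\ell)=\varphi^\flat(u):=(\varphi*g_\delta)(u)-2\delta\int g_1\Big(\frac{u-s}\delta\Big)d\nu(s).$$

\begin{lemma}\label{test}
\begin{itemize}
\item[(i)] If $y\in I_N$ and $|u-y|\le\delta$, then $\varphi^\flat(u)\le Nu-\log M_N$. In particular $\varphi^\flat\le\varphi$ and $\Re\Psi\le\Re\Phi$.
\item[(ii)] If $|u-u'|\le2\delta$, then $|\Psi''(u+i\ell)|\lesssim|\Phi''(u'+i(\ell-\delta))|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $I=[y-2\delta,y+2\delta]$, the function $\varphi$ exceeds its supporting line $Nu-\log M_N$ by at most $2\delta\nu(I)$. Since $I\subset[u-3\delta,u+3\delta]$, the second term of $\varphi^\flat$ compensates for this. The last claim follows from $\Psi=P*\varphi^\flat$ and \eqref{ReP}.

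(ii) We have
$$|(P*\chi_\delta)(u+i\ell)-P(u'+i(\ell-\delta))|\lesssim\frac{\delta\cosh(u'/\alpha)}{\sinh^2(u'/\alpha)+\delta^2}\asymp\Re P(u'+i(\ell-\delta)).$$
For $|u'|\le8\delta$, both terms on the left are $O(1/\delta)$, because $P$ has a simple pole at $i\ell$ and the Hilbert transform of $\chi$ is bounded. For $|u'|>8\delta$ we use the mean value inequality. It remains to translate and integrate against $\nu$.
\end{proof}

Take a smooth partition of unity $\phi_j(u)=\phi(u/\delta-j)$, $j\in\Z$, with a fixed $\phi\ge0$ supported in $[-1,1]$. Put $N_j=\varphi'(j\delta)$ and $\Theta_p=\sum_{N_j>p}\phi_j$. Then $j\delta\in I_{N_j}$, and $\Theta_p(u)=\one_{u>s_{p+1}}$ for $|u-s_{p+1}|>\delta$. Given real numbers $\eta$ and $y_p$, define
$$T(w)=e^{\Psi(w)-\eta(w-x)-(w-x)^2},\qquad
\mathcal J_p=\int_{y_p-i\ell}^{y_p+i\ell}Te^{-pw}dw+\int_{\partial\Sigma}(\Theta_p(u)-\one_{u>y_p})\,Te^{-pw}dw,$$
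where $\partial\Sigma$ is positively oriented. Both integrals extend over compact sets.

\begin{lemma}\label{upper}
If $a$ has finite support, then $|\sum_pa_p\mathcal J_p|\le C_\eta d^{1/2}$, where $C_\eta$ depends only on $\gamma$ and on an upper bound for $|\eta|$.
\end{lemma}

\begin{proof}
Replace $\nu$ by the sum of the Dirac masses at $s_1,\dots,s_r$, where $r$ lies beyond the support of $a$, and keep $\delta$ unchanged. This decreases $k''$ and does not affect the relevant $\Theta_p$. Lemma \ref{test} remains valid for $N\le r$, with $I_r=[s_r,\infty)$. As $r\to\infty$, the new $\Phi$ converges to the old one locally uniformly on $\overline\Sigma$. So it suffices to prove the estimate for the truncated weight, uniformly in $r$. For this weight $\Re\Psi-\varphi$ is bounded above, and $\Psi'$, $\Psi''$ are bounded on $\overline\Sigma$.

Let $\Sigma_\varepsilon=\{|v|<\ell-\varepsilon\}$. The function $(F-\sum_pa_pe^{-pw}\one_{u>y_p})T$ equals $R_0T$ near $-\infty$ and $R_rT$ near $+\infty$, so it has Gaussian decay on $\overline{\Sigma_\varepsilon}$. Also, $\sum_j\phi_jR_{N_j}=F-\sum_pa_pe^{-pw}\Theta_p$. Cauchy's theorem therefore gives
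$$\sum_pa_p\mathcal J_p=-\lim_{\varepsilon\to0}\sum_j\int_{\partial\Sigma_\varepsilon}\phi_jR_{N_j}T\,dw .$$
We treat the upper line; the lower one is symmetric. For $\xi=e^u$ and $w=u+i(\ell-\varepsilon)$ put $A_{j,\varepsilon}(\xi)=M_{N_j}\phi_j(u)e^{-N_jw}T(w)$. By \eqref{RN} with $\theta=-\gamma\pi/2$, the $j$th integral has modulus at most
$$\int_0^\infty\Big|\int A_{j,\varepsilon}(\xi)\exp(-ite^{-i\varepsilon}\xi)\,d\xi\Big|\,dt .$$
The trivial bound and two integrations by parts show that the inner integral is at most $Ce^{-(j\delta-x)^2/4}e^{j\delta}(1+te^{j\delta})^{-2}$, with $C$ independent of $j$, $t$ and $\varepsilon$. By dominated convergence, it suffices to estimate $\sum_j\|\widehat{A_{j,0}}\|_{L^1(\R)}$, where the hat denotes the Fourier transform.

This norm is invariant under modulations and affine changes of variable. Put $\xi=e^{j\delta}(1+\delta\tau)$ and
$$A(\tau)=A_{j,0}(\xi)\exp\big(-i\delta\tau\,\Im\Psi'(j\delta+i\ell)\big).$$
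This function is supported in $[-2,2]$. By Lemma \ref{test}(i), $|A|\le C_\eta e^{-(j\delta-x)^2/4}$ and $|A'|\le C_\eta e^{-(j\delta-x)^2/4}V_j$, where
$$V_j=1+\delta^2\max_{|u-j\delta|\le\delta}|\Psi''(u+i\ell)|+\delta\,|\Re\Psi'(j\delta+i\ell)-N_j|+\delta^2|\Im\Psi'(j\delta+i\ell)| .$$
Carlson's inequality $\|\hat A\|_1\lesssim\|A\|_2^{1/2}\|A'\|_2^{1/2}$ gives $\|\widehat{A_{j,0}}\|_1\le C_\eta e^{-(j\delta-x)^2/4}V_j^{1/2}$.

On the upper boundary $\Psi'=(\varphi'+iq)*\chi_\delta$. With $U_j=[j\delta-4\delta,j\delta+4\delta]$ and Lemma \ref{test}(ii), we get
$$V_j^{1/2}\lesssim1+\int_{U_j}|\Phi''(u+i(\ell-\delta))|^{1/2}du+\delta\,\nu(U_j)+\delta\int_{U_j}q .$$
By Lemma \ref{basic}, for every $m\in\Z$,
$$\sum_{m\le j\delta<m+1}V_j^{1/2}\lesssim\delta^{-1}+k''(m)^{1/2}+\delta k''(m)\lesssim d^{1/2}e^{|m-x|}.$$
Summation over $m$ finishes the proof.
\end{proof}

\subsection{The estimate on a block}

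\begin{proposition}\label{lower}
There is $d_*=d_*(\gamma)$ with the following property. Let $f\in\A_{M,1}(S_\gamma)$ be such that $a=\B f$ is nonnegative and supported in $B_n$. Assume that $k''(n)\ge d_*$, or that $a$ has only one nonzero term. Then
$$\sum_{p\in B_n}a_p/K_p\lesssim\#B_n\,\|f\|_{M,1}.$$
\end{proposition}

\begin{proof}
We may assume $\|f\|_{M,1}=1$. We first estimate $\mathcal J_p$ in two situations, writing $y=y_p$:
\begin{itemize}
\item[(A)] $\eta=0$ and $y=u_p\in[x,x+1]$;
\item[(B)] $y=x$, $\eta=k'(x)-p$, $|s_{p+1}-x|\ge1$ and $\eta(s_{p+1}-x)\ge0$.
\end{itemize}
In both cases $k'(y)=p+\eta$ and $\eta(y-x)=0$.

Put $Q(w)=e^{\Psi(w)-\Phi(w)-(w-x)^2}$. It is $O(1)$ on $\overline\Sigma$ by Lemma \ref{test}(i). For $|u-y|\le1$ and $|v|\le\ell/2$, Taylor's formula gives $\Psi-\Phi=O(\delta^2d)=O(1)$. Hence $Q(y)\gtrsim1$ and $Q(y+iv)=Q(y)+O(|v|)$. Next, let $Z(v)=\Phi(y+iv)-k(y)-ivk'(y)$. By Lemma \ref{basic}(i) and (iii),
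$$|e^{Z(v)}-e^{-k''(y)v^2/2}|\lesssim d|v|^3e^{-cdv^2}\qquad(|v|\le\ell).$$
So the first integral in $\mathcal J_p$ equals
$$ie^{k(y)-py}\int_{-\ell}^\ell e^{Z(v)}Q(y+iv)\,dv=ie^{k(y)-py}\Big(Q(y)\sqrt{2\pi/k''(y)}+O(1/d)\Big).$$

In the second integral, $u$ lies between $y$ and $s_{p+1}$ or within $\delta$ of $s_{p+1}$. There $\eta(u-x)\ge0$. Since $s_{p+1}$ minimizes the convex function $\varphi(u)-pu$, Lemmas \ref{test}(i) and \ref{basic}(iii) give
$$\varphi^\flat(u)-pu\le\varphi(y)-py\le k(y)-py-cd .$$
So this integral is $O(e^{k(y)-py-cd})$. None of these constants depends on $\eta$. Thus there is $d_*(\gamma)\ge16$ such that, in both situations,
\begin{equation}\label{J}
\Im\mathcal J_p\gtrsim d^{-1/2}e^{k(y)-py}\ge d^{-1/2}/K_p\qquad\text{if }d\ge d_* .
\end{equation}

If $k''(n)\ge d_*$, take $x=n$ and use (A). The assertion follows from Lemma \ref{upper}, \eqref{J} and \eqref{card}.

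Suppose now that $k''(n)<d_*$ and that $a$ is supported at $p$. We show that $a_p\lesssim K_p$. Let $\Delta=\Delta(\gamma)$ be large. There are three cases.

If some $u\in I_p$ has $|u-u_p|\le\Delta+1$, then $a_p\le M_p=e^{pu-\varphi(u)}\lesssim K_p$ by Lemma \ref{basic}(ii).

Let $s_p>u_p+\Delta+1$. Every term of the sum $p=\sum_j\frac2\pi\arctan e^{(u_p-s_j)/\alpha}$ lies in $(0,1)$, so the terms with $j\ge p$ add up to at least $1$. Hence $\sum_{j\ge p}e^{(u_p-s_j)/\alpha}\gtrsim1$. For $x=u_p+\Delta$ this gives $k''(x)\ge ce^{\Delta/\alpha}\ge d_*$, and (B) holds.

Let $s_{p+1}<u_p-\Delta-1$. The first $p+1$ terms of the same sum fall short of $p+1$ by at least $1$. Hence $\sum_{j\le p+1}e^{(s_j-u_p)/\alpha}\gtrsim1$. For $x=u_p-\Delta$ we again have $k''(x)\ge d_*$ and (B).

In the last two cases $d$ and $|\eta|=|k'(x)-k'(u_p)|$ are $O(1)$ by Lemma \ref{basic}(i). So Lemma \ref{upper} and \eqref{J} give $a_p\lesssim K_p$.
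\end{proof}

Since $k''=P'*\varphi'\le k'$, we have $\#B_n\lesssim p$ for $p\in B_n$. In particular,
\begin{equation}\label{single}
|f^{(p)}(0)|\lesssim pK_p\|f\|_{M,1}\qquad\text{if $\B f$ is supported at }p\ge1 .
\end{equation}

\section{Right inverses for the Borel map with optimal loss of type}

We first state the result for sequences.

\begin{theorem}\label{main}
Let $\gamma>0$ and let $M$ be a weight sequence. If \eqref{nq} holds, there is an extension operator $E:X_{M,\gamma}\to\A_{M,1}(S_\gamma)$ whose norm is bounded in terms of $\gamma$ alone. For every positive sequence $L$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Lambda_{L,1}\subset\B(\A_{M,1}(S_\gamma))$;
\item[(b)] there is an extension operator $\Lambda_{L,1}\to\A_{M,1}(S_\gamma)$;
\item[(c)] \eqref{nq} holds and $\displaystyle\sup_{n:\,B_n\ne\emptyset}\frac1{\#B_n}\sum_{p\in B_n}\frac{L_p}{K_p}<\infty$.
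\end{itemize}
In this case the infimum of the norms of the operators in (b) is comparable to $\|L\|_X$, with constants depending only on $\gamma$.
\end{theorem}

\begin{proof}
Assume \eqref{nq} and put $E\lambda=\lambda_0+\sum_{p\ge1}\lambda_pf_p/K_p$. For finitely supported $\lambda$, \eqref{sum} and the Phragm\'en--Lindel\"of principle for bounded functions give $\|E\lambda\|_{M,1}\lesssim\|\lambda\|_X$. The right side does not depend on the arguments of the $\lambda_p$. Hence for all $\lambda\in X_{M,\gamma}$ and $z\in S_\gamma$,
$$\sum_{p\ge1}|\lambda_pf_p^{(N)}(z)|/K_p\lesssim\|\lambda\|_XM_N .$$
By Vitali's theorem the series converges locally uniformly, and $\|E\lambda\|_{M,1}\lesssim\|\lambda\|_X$. All sufficiently long partial sums $S$ satisfy $|S^{(N)}(z)-\lambda_N|\lesssim\|\lambda\|_XM_{N+1}|z|$, so $\B E\lambda=\lambda$. Since $\|\lambda\|_X\le\|L\|_X|\lambda|_{L,1}$, we obtain (c)$\Rightarrow$(b) and the upper bound for the norm. Clearly (b)$\Rightarrow$(a).

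Assume (a). The induced map $\Lambda_{L,1}\to\A_{M,1}(S_\gamma)/\ker\B$ has closed graph. So there is $C$ such that every $\lambda$ has a preimage of norm at most $C|\lambda|_{L,1}$; the norm of any operator in (b) is such a constant. Suppose \eqref{nq} holds. If $k''(n)\ge d_*$, apply Proposition \ref{lower} to $L\one_{B_n}$. Otherwise $\#B_n\lesssim1$, and we apply it to each $L_p\one_{\{p\}}$, $p\in B_n$. As $L_0\le C$, we get $\|L\|_X\lesssim C$.

It remains to show that (a) implies \eqref{nq}. Take $f\in\A_{M,1}(S_\gamma)$ with $\B f=\one_{\{1\}}$. Let $M^{(r)}\ge M$ have quotients $\mu_j$ for $j\le r$ and $2^j\mu_j$ for $j>r$. This sequence satisfies \eqref{nq}, so \eqref{single} gives $1\lesssim K_1^{(r)}\|f\|_{M,1}$. If \eqref{nq} failed for $M$, then $(k^{(r)})'(u)\to\infty$ for every $u$. Hence $u_1^{(r)}\to-\infty$ and $K_1^{(r)}\le\exp u_1^{(r)}\to0$, a contradiction.
\end{proof}

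Before turning to weight functions, we relate the constant \eqref{cgamma} to the growth index.

\begin{proposition}\label{index}
Let $\omega$ be a weight function. Then $c_\gamma(\omega)<\infty$ if and only if $\gamma<\gamma(\omega)-1$, and in this case
$$c_\gamma(\omega)\ge\Big(\cos\frac{\pi(\gamma+1)}{2\gamma(\omega)}\Big)^{-1}.$$
Equality holds if $\omega$ is regularly varying, that is, if there is $\rho\ge0$ with $\omega(\lambda t)/\omega(t)\to\lambda^\rho$ as $t\to\infty$ for all $\lambda>0$.
\end{proposition}

\begin{proof}
If $\gamma(\omega)>\alpha$, then $c_\gamma(\omega)$ is finite by \eqref{potter}. In the regularly varying case $\gamma(\omega)=1/\rho$, and \eqref{potter}, \eqref{sec} and dominated convergence give the equality.

Conversely, let $c_\gamma(\omega)<\infty$ and put $\phi(u)=\omega(e^u)$. Since $\phi(u+1)\int_1^\infty P\le(P*\phi)(u)$, the quotient $\phi(u+1)/\phi(u)$ is bounded for large $u$. Let $A,T>0$ and $\rho_{a,T}=T^{-1}\log(\phi(a+T)/\phi(a))$. For large $a$ and $|y|\le A$,
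$$\int_a^{a+T}\log\frac{\phi(u+y)}{\phi(u)}\,du=\int_{a+T}^{a+T+y}\log\phi-\int_a^{a+y}\log\phi\ge yT\rho_{a,T}-C_A,$$
with $C_A$ independent of $a$ and $T$. By Jensen's inequality,
$$\frac1T\int_a^{a+T}\frac{P*\phi}{\phi}\,du\ge e^{-C_A/T}\int_{-A}^AP(y)\cosh(\rho_{a,T}\,y)\,dy .$$
Let $\rho=0$ or $0<\rho<1/\gamma(\omega)$. By the definition of the index, $\limsup_{a\to\infty}\rho_{a,T}\ge\rho$ for every $T$. Letting $a$, $T$ and $A$ tend to infinity in this order, we get $c_\gamma(\omega)\ge\int P(y)\cosh(\rho y)\,dy$. By monotone convergence this also holds for $\rho=1/\gamma(\omega)$. Now \eqref{sec} gives both $\gamma(\omega)>\alpha$ and the inequality.
\end{proof}

We can now prove the sharp form of \cite[Theorem 7.7]{JSS}.

\begin{theorem}\label{omega}
Let $\omega$ be a weight function with $(\omega_4)$, and let $\gamma,x,y>0$. An extension operator $\Lambda_{\omega,x}\to\A_{\omega,y}(S_\gamma)$ exists if and only if $\Lambda_{\omega,x}\subset\B(\A_{\omega,y}(S_\gamma))$, and if and only if condition (c) of Theorem \ref{main} holds for $L=W^x$ and $M=W^y$. Moreover, as $t\to\infty$:
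\begin{itemize}
\item[(i)] it is sufficient that $x\,\PP\omega(t)\le y\,\omega(t)+O(1)$;
\item[(ii)] it is necessary that $x\,\PP\omega(t)\le y\,\omega(t)+O(\log t)$.
\end{itemize}
In particular, the operator exists for $y>c_\gamma(\omega)x$, and the inclusion fails for $y<c_\gamma(\omega)x$.
\end{theorem}

\begin{proof}
The equivalences are contained in Theorem \ref{main}. Let $M=W^y$.

(i) We have $\omega_M\le\omega/y$, so $\PP\omega_M\le\omega/x+C$ on $(0,\infty)$ for some $C$. Thus \eqref{nq} holds and $W^x_p\le e^CK_p$, which gives (c).

(ii) Let $u\ge0$, let $\sigma$ be a subgradient of the convex function $\omega(e^u)/y$ at $u$, and let $N=\lfloor\sigma\rfloor$. Then $\log M_N\le\sigma u-\omega(e^u)/y$, so $\omega(e^u)/y\le\varphi(u)+u$. It follows that
$$\PP\omega(e^u)/y\le k(u)+u+O(1)\qquad(u\ge0).$$
By (c), \eqref{nq} holds and $W^x_p\le CpK_p$ for $p\ge1$. For large $u$ take $p=\lfloor k'(u)\rfloor$. Then $0\le u_p\le u$ and $p=O(e^{u/\alpha})$. Also $k(u)-k(u_p)\le(p+1)(u-u_p)$. Therefore
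$$\omega(e^u)/x\ge pu-\log W^x_p\ge k(u_p)+p(u-u_p)-\log(Cp)\ge k(u)-O(u),$$
which proves (ii). The last assertion follows because $\log t=o(\omega(t))$.
\end{proof}

By Proposition \ref{index}, the question in \cite[Remark 7.8]{JSS} thus has a positive answer on the whole range $0<\gamma<\gamma(\omega)-1$. Outside this range no pair $(x,y)$ is admissible.

The following statement is \cite[Theorem 7.4]{JSS} when $1+\varepsilon=8$.

\begin{corollary}
Let $\tau$ be a weight function, $0<\gamma<\gamma(\tau)$, and $\widehat T^x_p=p!\sup_{r\ge1}r^pe^{-\tau(r)/x}$. For every $\varepsilon>0$ there is $k_0>0$ such that for all $x,h>0$ there is an extension operator
$$\Lambda_{\widehat T^x,h}\longrightarrow\A_{\widehat T^{(1+\varepsilon)x},k_0h}(S_\gamma).$$
\end{corollary}

\begin{proof}
Let $y=(1+\varepsilon)x$ and $M=\widehat T^y$. From $(t/r)^p/p!\le e^{t/r}$ we get $\omega_M(t)\le\tau(r)/y+t/r$ for all $r\ge1$. Fix $\gamma<\gamma'<\gamma(\tau)$. We apply this bound to $\omega_M(t\sigma^\alpha)$, with $r\max\{1,(\sigma/A)^{\gamma'}\}$ in place of $r$, and integrate. Using $\alpha-\gamma'<1$ and \eqref{potter} with $\gamma'<\beta<\gamma(\tau)$, we find for large $A$
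$$\PP\omega_M(t)\le\frac{(1+\varepsilon)\tau(r)+1}y+C\,\frac tr\qquad(t>0,\ r\ge1),$$
where $C$ depends only on $\tau$, $\gamma$ and $\varepsilon$. Taking $t=pr$ and the supremum over $r$ gives $K_p\ge e^{-1/y-Cp}\,\widehat T^x_p$. Theorem \ref{main} and a dilation prove the claim with $k_0=e^C$.
\end{proof}

\subsection{Application to Gevrey classes}
The examples below show that the critical value of $y$ may or may not be admissible, and that the averages in Theorem \ref{main} cannot be replaced by a termwise bound.

\begin{example}
Let $0<\rho<1/\alpha$ and $\kappa=1/\cos(\ell\rho)$. For $\omega(t)=(t^\rho-1)^+$, \eqref{sec} gives $\PP\omega=\kappa\omega+O(1)$. By Theorem \ref{omega}, the operator \eqref{ext} exists if and only if
$$y\ge\frac x{\cos(\pi\rho(\gamma+1)/2)} .$$
For $\omega(t)=t^\rho\log^+t$, differentiating \eqref{sec} in $\rho$ gives $\PP\omega(t)=\kappa\omega(t)+\kappa\ell\tan(\ell\rho)t^\rho+O(1)$. So the operator exists if and only if $y>\kappa x$. For $\omega(t)=(\log^+t)^s$ with $s>1$ we have $c_\gamma(\omega)=1$, so every $y>x$ is admissible on every sector.
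\end{example}

\begin{example}
Let $M_p=p!^s$ with $s>\gamma+1$, and let $\kappa=1/\cos(\ell/s)$. Stirling's formula gives $\varphi(u)=se^{u/s}-u^+/2+O(1)$. By \eqref{sec}, $k(u)=\varphi(u+s\log\kappa)+O(1)$. Hence $K_p$ is comparable to $\kappa^{-sp}p!^s$, with constants depending on $s$ and $\gamma$. By Theorem \ref{main}, an extension operator $\Lambda_{M,h}\to\A_{M,h'}(S_\gamma)$ exists if and only if
$$h'\ge h\Big(\cos\frac{\pi(\gamma+1)}{2s}\Big)^{-s}.$$
This is the best constant in Thilliez's theorem for these sequences, and it is attained. As $\gamma\to0$ it tends to Mityagin's factor.

Here $\#B_n$ is comparable to $p$ for $p\in B_n$. The sequence $L_p=p^\beta K_p$, $p\ge1$, satisfies (c) only for $\beta\le0$. On the other hand, (c) holds for any sequence which equals $pK_p$ at one index of each block and $K_p$ at the others.
\end{example}

\end{document}
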